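# The Doubly Folded Horseshoe of the Coupled Hénon Map: Exact Parameter Locus and First Bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Fujioka and Shudo gave a sufficient condition for the four-dimensional coupled Hénon map to have a doubly folded topological horseshoe. We give a necessary and sufficient condition for a uniformly hyperbolic horseshoe on four symbols, valid for every positive coupling and all values of the two nonlinearity parameters. The horseshoe exists exactly until one specific pair of homoclinic orbits merges. The proof uses no computer assistance.

## 1. Introduction

Fujioka, Kogawa, Li and Shudo [1] studied the symplectic map

$$f(x,y,z,w)=\big(a_0-x^2-z+c(x-y),\; a_1-y^2-w-c(x-y),\; x,\; y\big),\qquad c>0, \tag{1}$$

and found hyperbolic horseshoes on four symbols and on two symbols. Li, Fujioka and Shudo [2] identified the first as a doubly folded horseshoe, which they called Topology III-A. They asked how horseshoes of different types are arranged in parameter space, and which bifurcations separate them. The folding was later described by paperfolding templates [3].

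All of these works give sufficient conditions. For $a_0=a_1=a$, Theorem 4.1 of [2] requires $a>32+8\sqrt2$. As $a\to\infty$, it only reaches $c/\sqrt a=4\sqrt2-\sqrt{28}\approx0.37$.

In the plane the exact answer is known. Devaney and Nitecki [4] gave a sufficient condition, and Sterling, Dullin and Meiss [5] identified the first bifurcation numerically. Bedford and Smillie proved that the horseshoe is destroyed by a tangency [6] and determined the locus for small Jacobian [7]. Arai and Ishii [8] determined it for every Jacobian, with a computer-assisted proof. We borrow two ideas from these works and from [9]: testing for a horseshoe by the reality of periodic points, and following a distinguished pair of homoclinic points into the complex domain. Their proofs are specific to two dimensions, and we know of no exact result for (1).

We prove the following for every $c>0$. By symmetry we take $a_0\le a_1$.

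- a) The map is a hyperbolic horseshoe on four symbols if and only if $a_0>a_*(c)$ and $a_1<\tau_c(a_0)$, where $\tau_c$ is real analytic.
- b) On the boundary of this region there is a homoclinic tangency. Outside its closure, no invariant set is conjugate to the full shift on four symbols.
- c) The threshold satisfies $c^2+6c+3\le a_*(c)<(c+13/3)^2-1$, and $a_*(c)=c^2+k_*c+o(c)$ as $c\to\infty$, with an explicit constant $k_*\approx7.82$.

Section 2 collects background. Section 3 constructs the two decisive homoclinic orbits. Section 4 proves a) and b), Section 5 proves c), and Section 6 concludes.

## 2. Background: horseshoes and periodic orbits

**Definition 2.1.** We call $f$ a *hyperbolic horseshoe* if the set of points with bounded full orbit is compact and uniformly hyperbolic, and $f$ is conjugate on it to the full shift on four symbols.

An orbit is determined by its first two coordinates. From now on, $x_n$ and $y_n$ denote these coordinates minus $c/2$. Put

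$$A=a_0-c-\tfrac14c^2,\qquad B=a_1-c-\tfrac14c^2,\qquad \Delta x_n=x_{n-1}+x_{n+1}.$$

Orbits are then the solutions of $E=(F_n,G_n)_{n\in\mathbb Z}=0$, where

$$F_n=x_n^2+cy_n+\Delta x_n-A,\qquad G_n=y_n^2+cx_n+\Delta y_n-B. \tag{2}$$

We use three standard facts.

**(F1) Bézout's theorem.** For period $m$, system (2) has exactly $4^m$ complex solutions counted with multiplicity, and they depend continuously on the parameters. The count is unchanged if affine terms are added, since the leading terms remain $x_n^2$ and $y_n^2$.

**(F2) The anti-integrable limit** [10, 5]. Fix $c$ and let $A=B$ be large. All entries of a bounded complex solution are $\pm\sqrt A+O(1)$. Solving (2) for the squares and iterating gives a contraction. So each choice of signs gives exactly one solution, which is real and nondegenerate. The same holds on a half-line with real boundary data of size $O(\sqrt A)$.

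**(F3) The phonon gap criterion** [11]. A compact invariant set of a symplectic twist map is uniformly hyperbolic if and only if the Hessians of the action along its orbits have uniformly bounded inverses on $\ell^2$. For (1), the Hessian is $DE$.

Set $A_{\min}=\frac34c^2+5c+3$. This value of $A$ corresponds to $a_0=c^2+6c+3$.

**Lemma 2.2.** *If $A<A_{\min}$, then $f^2$ has a non-real fixed point.*

*Proof.* Put $A'=A-3-c$ and $B'=B-3-c$. The sequence

$$(x_n,y_n)=\Big(1+\frac{ct}2,\,1+\frac c{2t}\Big)+(-1)^nd\,(1,-t)$$

solves (2) whenever

$$d^2=A'-2ct-\frac{c^2t^2}4-\frac{c^2}{2t},\qquad B'=h(t):=A't^2-2ct^3-\frac{c^2t^4}4+\frac{2c}t+\frac{c^2}{4t^2}.$$

For $t>0$ we have $3t+t^{-3}\ge4$ and $2t^2+t^{-4}\ge3$, so $h'(t)\le2t(A'-4c-\frac34c^2)<0$. Hence $h=B'$ has exactly one positive root, which is simple.

If $A'\le0$, this root gives $d^2<0$. If $A'>0$, Descartes' rule allows the sextic $t^2(B'-h)$ at most three negative roots, so it has a non-real root. ∎

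## 3. The principal homoclinic orbits

Throughout this section, $(A,B)$ lies in $\Omega=\{A_{\min}\le A\le B\}$.

### 3.1 Adapted coordinates

The equations $\alpha=2+\sqrt{4+4A+2c\beta}$ and $\beta=2+\sqrt{4+4B+2c\alpha}$ have a unique positive solution, by contraction. The constant sequence $(-\alpha/2,-\beta/2)$ solves (2).

Since $4(B-A)=(\beta-\alpha)(\alpha+\beta+2c-4)$, we have $\beta\ge\alpha$. Then $\alpha^2-(2c+4)\alpha\ge4A_{\min}$, which gives

$$\beta\ge\alpha\ge c+2+2\sqrt{c^2+6c+4}\ge3c+6+\frac{2c}{c+3}. \tag{3}$$

By monotonicity, there is a unique $\sigma\in(0,1)$ with

$$\alpha+\frac{\beta-\alpha}{1-\sigma}=c\,(\sigma^{-1}+1+\sigma).$$

Define

$$\epsilon=1-\sigma,\quad q=1+\sigma+\sigma^2,\quad b=c/\sigma,\quad L=\epsilon^2b,\quad U=\alpha-\sigma c,\quad W=\beta+\sigma^2c.$$

The equation for $\sigma$ gives $\alpha\le qb$, and

$$\beta=\sigma U+b\le qb,\qquad 2c+6\le U\le(1+\sigma)b,\qquad L=qb-3c\ge6+\frac{2c}{c+3}. \tag{4}$$

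We measure orbits from the fixed point:

$$p_n=(u_n,v_n)=(x_n+\alpha/2,\;y_n+\beta/2),\qquad w_n=v_n-\sigma u_n.$$

Then $F_n=u_n^2-\alpha u_n+cv_n+\Delta u_n$ and $G_n=v_n^2-\beta v_n+cu_n+\Delta v_n$. Expanding gives four identities:

$$F_n=-u_n(U-u_n)+cw_n+\Delta u_n, \tag{5}$$

$$G_n-\sigma^2F_n=-w_n(W-w_n-2\sigma u_n)+\Delta(v_n-\sigma^2u_n), \tag{6}$$

$$4(G_n-\sigma F_n)=(\sigma c-2y_n)^2-\sigma(b-2x_n)^2-\epsilon\big[(1+\sigma^2)^2b^2-\sigma U^2\big]+4\Delta w_n, \tag{7}$$

$$4(F_n-\sigma G_n)=(2x_n-\sigma c)^2-\sigma(2y_n-b)^2-(1-\sigma^3)(U^2-4\sigma b^2)+4\Delta(u_n-\sigma v_n). \tag{8}$$

Note that $v_n-\sigma^2u_n=w_n+\sigma\epsilon u_n$. We use the cone $K$ and its dual $K^*$:

$$K=\{(u,v):u\ge0,\ v\ge\sigma u\},\qquad K^*=\{(\phi,\chi):\chi\ge0,\ \phi+\sigma\chi\ge0\}.$$

A *subsolution* is a bounded real orbit for parameters $(A,B')$ with $0<B'\le B$. It satisfies $F_n=0$ and $G_n=B'-B\le0$.

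**Lemma 3.1.** *Bounded complex solutions and subsolutions satisfy $|x_n|\le\alpha/2$ and $|y_n|\le\beta/2$. Subsolutions also satisfy $p_n\in K$ and $u_n\le U$.*

*Proof.* Let $k=\sup_n\max(2|x_n|/\alpha,\,2|y_n|/\beta)$. Suppose $k>1$, with the supremum approached by $x$, say. Then (2) gives

$$k^2\alpha^2/4\le A+k(c\beta/2+\alpha)<k\alpha^2/4,$$

which is impossible. In particular, a subsolution has $u_n\ge0$.

Suppose $w_n<0$. By (5), $u_n\le U+c|w_n|/U$. By (4),

$$W-w_n-2\sigma u_n\ge W-2\sigma U=(1+\sigma^3)b-\sigma U\ge(1+\sigma)L\ge6.$$

Now (6) gives $6w_n\ge2\inf w$. Hence $\inf w\ge0$, and then (5) gives $u_n\le U$. ∎

### 3.2 Tails

The linearization of (2) is

$$H_n\psi_n+\Delta\psi_n=0,\qquad H_n=\begin{pmatrix}2x_n&c\\c&2y_n\end{pmatrix},\qquad\psi_n=(\phi_n,\chi_n). \tag{9}$$

Since (2) is quadratic, the difference of two solutions solves (9) along their midpoint.

**Lemma 3.2.** *Let $|u_1|\le\alpha+\frac14$ and $|v_1|\le\beta+\frac14$.*

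1. *The equations $F_n=G_n=0$ for $n\ge2$ have exactly one solution with $|u_2|,|v_2|\le\frac32$ and $|u_n|,|v_n|\le\frac12$ for $n\ge3$. We call it the* tail *of $p_1$ and write $p_2=M(p_1)$. It is analytic in $p_1$ and the parameters, and it tends to $0$.*
2. *Along any real sequence obeying these bounds, (9) for $n\ge2$ has a unique bounded solution with given $\psi_1$. It decays exponentially, and $\psi_2=\bar M\psi_1$. The matrix $\bar M$ is symmetric and has nonnegative entries, row sums at most $\frac25$, and $\bar M_{12}\le c/5$.*
3. *Every subsolution satisfies $p_2-M(p_1)\in K$.*
4. *Along the tail of a point $p_1\in K$, if $\psi_1\in K^*$, then $\psi_n\in K^*$ for all $n\ge1$.*

*Proof.* (1) Consider the map

$$u_n\mapsto(u_n^2+cv_n+\Delta u_n)/\alpha,\qquad v_n\mapsto(v_n^2+cu_n+\Delta v_n)/\beta.$$

By (3), it preserves the stated bounds and has Lipschitz constant at most $\frac23$. Decay follows by applying the comparison in (2) below to the moduli.

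(2) Up to sign, the operator in (9) is symmetric and diagonally dominant, with nonpositive off-diagonal entries. Its diagonal entries are at least $\alpha-3$ at $n=2$, and at least $\alpha-1$ afterwards. So its inverse is symmetric and nonnegative, and the maximum principle holds.

Since $\alpha-3-c>\frac25+\frac52$, the sequence $(2/5)^{n-1}(1,1)$ is a supersolution. This gives the decay and the row sums. For $\psi_1=(0,1)$ we then have $\chi_n\le\frac25$, so the constant $c/5$ is a supersolution for $\phi_n$.

(3) The tail $\hat p$ of $p_1\in K$ has $u_n\ge0$, and the proof of Lemma 3.1 shows that it lies in $K$. In the coordinates $(u,w)$, define $\Phi$ by

$$u_n\mapsto\frac{u_n^2+cw_n+\Delta u_n}U,\qquad w_n\mapsto\frac{w_n^2+2\sigma u_nw_n+\Delta w_n+\sigma\epsilon\Delta u_n}W\qquad(n\ge2).$$

This map is monotone on nonnegative sequences. On the order interval $[0,\hat p]$, its Lipschitz constant is at most

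$$\max\big((5+c)/U,\ (\tfrac{11}2+3\sigma)/W\big)<1.$$

By (5) and (6), $\Phi\hat p=\hat p$ and $\Phi p\le p$. Hence $p'=\min(p,\hat p)$ satisfies $0\le\hat p-p'\le\Phi\hat p-\Phi p'$. This forces $p'=\hat p$.

(4) Let $\mathcal G$ be the inverse of $-(H_n+\Delta)$ on $n\ge2$, with zero boundary data. In the coordinates $(u,w)$, a source $(s_n,s_n')$ enters the linearization of $\Phi$ as $(s_n/U,\,(s_n'-\sigma^2s_n)/W)$. Since $D\Phi$ is nonnegative and contracting, $\mathcal G$ preserves $K$-valued sequences. Being symmetric, it also preserves $K^*$-valued sequences. Apply it to the source $\psi_1$ placed at $n=2$. ∎

### 3.3 Counting the principal orbits

**Definition 3.3.** A *principal orbit* is a complex solution with $p_{-n}=p_n$ which follows the tail of $p_1$, and whose real parts satisfy

$$2x_1>c+2,\qquad \sigma c-2y_1>|c-2\sigma x_1|+2,\qquad 2y_0>c. \tag{10}$$

Principal orbits are the zeros of the holomorphic map

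$$(p_0,p_1)\mapsto(F_0,G_0,F_1,G_1),\qquad\text{where } p_{-1}=p_1,\ p_2=M(p_1).$$

Its domain is the open set $\mathcal U\subset\mathbb C^4$ given by (10) and by $|x_i|<\frac\alpha2+\frac18$, $|y_i|<\frac\beta2+\frac18$ for $i=0,1$. Multiplicities refer to this map.

We record some consequences of (10) that remain valid when its inequalities are weak. Here $H_n$ is formed from real parts. Let $\bar M$ be zero or any matrix from Lemma 3.2(2), and put

$$N=H_1+\bar M,\quad h_1=N_{12}-\sigma N_{11},\quad h_2=N_{22}-\sigma N_{12},\quad D=-\det N=N_{12}h_1-N_{11}h_2.$$

Then

$$N_{11}\ge2x_1\ge c+2>N_{12},\qquad c\le N_{12}\le\tfrac65c,\qquad -h_2\ge|h_1|+\tfrac65,\qquad D\ge\tfrac65N_{11}. \tag{11}$$

A bounded symmetric solution of (9) satisfies $\psi_1=-N^{-1}\psi_0$ and $R\psi_0=0$, where $R=H_0-2N^{-1}$. By (11),

$$0<R_{12}=c-2N_{12}/D<c<R_{22}=2y_0+2N_{11}/D. \tag{12}$$

So a nonzero such solution can be normalized to

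$$\psi_0=(-1,\lambda),\qquad 0<\lambda<1,\qquad \psi_1=D^{-1}(-N_{22}-\lambda N_{12},\;N_{12}+\lambda N_{11}). \tag{13}$$

It has $\chi_1>0$ and $\phi_1+\sigma\chi_1=(-h_2-\lambda h_1)/D>0$. Moreover, $N_{11}\phi_1+N_{12}\chi_1=1$ and (9) give

$$\phi_1<\frac1{2x_1}\le\frac12,\qquad 2x_0=c\lambda+2\phi_1<c+1. \tag{14}$$

**Proposition 3.4.** *At every point of $\Omega$ there are exactly two principal orbits, counted with multiplicity.*

*Proof.* For $A=B$ large we have $\sigma=O(A^{-1/2})$. By (F2), the principal orbits are then those in which $x_{\pm1}$ and $y_0$ are positive, $x_0$ has either sign, and all other entries are negative. Both are simple.

Since $\Omega$ is connected, it suffices to show that no zero lies on $\partial\mathcal U$. Lemma 3.1 excludes equality in the bounds on the moduli. So suppose a zero satisfies (10) weakly, with at least one equality.

For the rest of the proof, the coordinates denote real parts. The imaginary part solves (9). It therefore equals $t\psi$ with $\psi$ as in (13), and $t=0$ for a real orbit. The real parts satisfy

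$$F_n=t^2\phi_n^2,\qquad G_n=t^2\chi_n^2.$$

**Case 1: $2x_1=c+2$.** We have $2y_1<c-2$ and $x_0+x_2\le\frac32$. Hence $F_1\le\frac34c^2+\frac52-A<0$, which is impossible.

**Case 2: $2y_0=c$.** If $t=0$, this contradicts

$$F_0-G_0=(x_0-\tfrac c2)^2-(y_0-\tfrac c2)^2+2(x_1-y_1)+B-A. \tag{15}$$

If $t\ne0$, then (14) gives $G_0\le\frac14c^2+\frac12c(c+1)+c-B<0$, which is impossible.

**Case 3: $\sigma c-2y_1=\sigma z+2$, where $z=|b-2x_1|$.** We first show that $w_0$ must be large. Put

$$Q=\tfrac14\sigma\epsilon(z-2/\epsilon)^2,\qquad J=4\epsilon t^2(\sigma\phi_1^2-\chi_1^2).$$

Then $(\sigma z+2)^2-\sigma z^2=4/\epsilon-4Q$. Also $w_2\le\frac32$, and (4) gives $\epsilon^2[(1+\sigma^2)^2b^2-\sigma U^2]\ge qL^2$. So (7) at $n=1$ yields

$$4\epsilon(w_0-Q)\ge qL^2-4-6\epsilon-J.$$

If $t=0$ or $\phi_1\le0$, then $J\le0$. Otherwise $0<2x_0<c+1$ by (14), so $t^2=F_0\le c\beta/2+2x_1$. Using (14), $\epsilon\sigma\beta\le c$ and (4), we obtain

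$$J\le\frac{4\epsilon\sigma(c\beta/2+2x_1)}{(2x_1)^2}\le\frac{2c^2}{(c+2)^2}+\frac12\le L-6+\frac12.$$

For $L\ge6$ we have $qL^2-4(1+\sigma)^2L\ge12(1-\sigma+\sigma^2)+8(L-6)$. Therefore

$$4\epsilon(w_0-Q)-4(1+\sigma)^2L\ge\tfrac32-6\sigma+12\sigma^2>0.$$

Write $\xi=2x_0-\sigma c$ and $\eta=2y_0-b$, so that $w_0=(1-\sigma^3)b+\frac12(\eta-\sigma\xi)$. We have shown that

$$w_0>Q,\qquad \eta-\sigma\xi>2\sigma\epsilon b. \tag{16}$$

In this notation, (6) reads

$$G_0-\sigma^2F_0=\tfrac12w_0(\eta+\sigma\xi)+2(v_1-\sigma^2u_1). \tag{17}$$

We contradict (16) in three subcases.

*(3.1) $t=0$.* Lemma 3.1 and (17) give $\eta+\sigma\xi\le0$. With (16), this gives $\xi<-\epsilon b$.

By (10), $2(u_1-\sigma v_1)\ge\alpha-\sigma\beta+c-\sigma^2c>0$. By (4), $U^2-4\sigma b^2\le\epsilon^2b^2$. So (8) gives

$$\xi^2-\sigma\eta^2\le(1-\sigma^3)\epsilon^2b^2.$$

If $\eta\ge0$, then $\eta\le\sigma|\xi|$, and this forces $|\xi|\le\epsilon b$, a contradiction. If $\eta<0$, then $|\eta|\le\epsilon b$ by (10) and $|\xi|>2\epsilon b$ by (16), again a contradiction.

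*(3.2) $t\ne0$ and $\lambda\ge\sigma$.* Since $R_{11}=\lambda R_{12}$ and $R_{22}=R_{12}/\lambda$,

$$2y_0-2\sigma x_0=R_{12}(\lambda^{-1}-\sigma\lambda)-2(N_{11}-\sigma N_{22})/D\le c(\sigma^{-1}-\sigma^2).$$

This says $\eta-\sigma\xi\le0$, contradicting (16).

*(3.3) $t\ne0$ and $\lambda<\sigma$.* The matrix $R$ is singular with $R_{22}>0$, so it is positive semidefinite. Evaluating it on $(1,-\sigma)$ and using (11) gives

$$\xi+\sigma^2\eta\ge-2(N_{22}+2\sigma N_{12}+\sigma^2N_{11})/D\ge-7\sigma.$$

Next, $2v_1=\beta+\sigma c-\sigma z-2$ and $2u_1\le\alpha+b+z$. Also $2\sigma(z-2/\epsilon)\le2\sigma Q+2/\epsilon$, by the inequality of arithmetic and geometric means. Hence

$$2(v_1-\sigma^2u_1)\ge(1-\sigma^4)b-2-2\sigma z\ge(1-\sigma^4)b-2-\frac{4\sigma+2}\epsilon-2\sigma Q\ge-2\sigma w_0.$$

The last step uses (16) and $\epsilon(1-\sigma^4)b\ge6(1+\sigma)$.

The left side of (17) equals $t^2(\lambda^2-\sigma^2)<0$, so $\eta+\sigma\xi\le4\sigma$. It follows that

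$$(1-\sigma^3)(\eta-\sigma\xi)=(1+\sigma^3)(\eta+\sigma\xi)-2\sigma(\xi+\sigma^2\eta)\le8\sigma+14\sigma^2.$$

By (16), the left side exceeds $2\sigma qL\ge12\sigma(1+\sigma)$. This is a contradiction. ∎

By complex conjugation, each point of $\Omega$ has one of three types:

- *real*: there are two distinct real principal orbits;
- *double*: there is one real principal orbit, of multiplicity two;
- *non-real*: there is a complex conjugate pair.

The first and third types are open conditions.

## 4. Topology III-A: the exact horseshoe locus

**Theorem 4.1.** *For every $c>0$ there are a number $a_*=a_*(c)$ and a real analytic function $\tau_c$ on $[a_*,\infty)$, with $\tau_c(a_*)=a_*$ and $\tau_c(a)>a$ for $a>a_*$, such that the following hold for $a_0\le a_1$.*

1. *If $a_0>a_*$ and $a_1<\tau_c(a_0)$, then $f$ is a hyperbolic horseshoe.*
2. *If $a_0\ge a_*$ and $a_1=\tau_c(a_0)$, then all periodic points are real. The two principal orbits merge in a homoclinic tangency, so $f$ is not hyperbolic.*
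3. *In all other cases, $f$ has a non-real periodic point, and no invariant set in $\mathbb R^4$ is conjugate to the full shift on four symbols.*

*Remark.* The three cases are exactly the real type, the double type, and everything else. Thus the existence of one pair of real homoclinic orbits forces the whole horseshoe. The region in (1) is connected, so every hyperbolic horseshoe in the family is a continuation of the doubly folded one.

*Proof.* We establish three statements and then combine them.

- **(a)** If $p^*$ is a real principal orbit and a subsolution $p$ has $x_0=x_0^*$, then $B'=B$ and $p=p^*$.
- **(b)** At a double point, $\sum_n\chi_n>0$. If also $A=B$, then $\sum_n(\phi_n+\chi_n)<0$. Here $\psi$ is the kernel vector (13).
- **(c)** Let $(A,B,\theta,\theta')$ move along a compact path on which no bounded real orbit has $x_n=\theta$ or $y_n=\theta'$. Suppose the path starts with $A=B$ large and $|\theta|,|\theta'|\le\frac12\sqrt A$. Then $f$ is a hyperbolic horseshoe along the path.

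### 4.1 Statement (a): a principal orbit creates a gap

Write $p_0-p_0^*=(0,e)$ and $p_1-p_1^*=(d_1,d_2)$. By Lemma 3.2(2) and (3),

$$p_2-p_2^*\in\bar M(d_1,d_2)+K.$$

Subtracting the equations at $n=1$ therefore gives

$$N_{11}d_1+N_{12}d_2+d_1^2\le0,\qquad h_1d_1+h_2d_2+d_2^2-\sigma d_1^2+e\le0. \tag{18}$$

Suppose $d_1>\min(0,d_2)$. The first inequality forces $d_2<0$ and $d_2<d_1\le N_{12}|d_2|/N_{11}$. In particular, $|d_1|\le|d_2|$. The second inequality and (11) then give $\frac65|d_2|\le-e$. Consequently,

$$\text{either}\quad d_1\le\min(0,d_2),\qquad\text{or}\quad e<0\ \text{ and }\ d_1<c|e|/2.$$

The same alternative holds for $(d_1',d_2')=p_{-1}-p_{-1}^*$. At $n=0$ we have

$$ce+d_1+d_1'=0,\qquad (2y_0^*-c+e)e+(d_2-d_1)+(d_2'-d_1')=B'-B\le0.$$

The first equation excludes $e<0$. For $e\ge0$, every term on the left of the second equation is nonnegative. Hence $B'=B$, $e=0$, $d_2=d_1$ and $d_2'=d_1'$. The first equation then gives $d_1=d_1'=0$, so the two orbits coincide.

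### 4.2 Statement (b): transversality in the parameters

By (13) and Lemma 3.2(4), $\psi_n\in K^*$ for all $n\ne0$. Since $\chi_0=\lambda>0$, the first claim follows.

Now let $a_0=a_1=a$. Put

$$X_n=\tfrac12(x_n+y_n+c),\quad Y_n=\tfrac12(x_n-y_n),\quad S_n=\phi_n+\chi_n,\quad T_n=\phi_n-\chi_n.$$

Equations (2) and (9) become

$$X_n^2+Y_n^2+\Delta X_n=a,\qquad 2(X_n-c)Y_n+\Delta Y_n=0, \tag{19}$$

$$2X_nS_n+2Y_nT_n+\Delta S_n=0,\qquad 2Y_nS_n+2(X_n-c)T_n+\Delta T_n=0. \tag{20}$$

We have $S_0=\lambda-1<0$, $T_0=-1-\lambda$ and $S_1>0$. For $n\ge1$, we have $S_n\ge0$ and $T_n\le S_n$.

By (10), $Y_1>0$. By (15), $y_0-\frac c2>|x_0-\frac c2|$. Hence $Y_0<0$, and (19) gives

$$\rho:=X_0-c=Y_1/|Y_0|>0.$$

For $n\ge2$, (3) and the tail bounds give $X_n\pm Y_n\le-c-\frac32$. Let $\mu=1/(2c+\frac52)$. The maximum principle applied to (19) gives $0\le Y_n\le\mu^{n-1}Y_1$. Then (20) gives $(2c+3)S_n\le\Delta S_n$, so $S_n\le\mu^{n-1}S_1$. Thus

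$$\sum_{n\ge2}S_n\le\nu S_1,\qquad \nu=\frac1{2c+3/2}.$$

Multiply the second equation of (20) by $Y_n$, sum over $n$, and use (19). This gives $\sum_nY_n^2S_n=0$, so $|S_0|\ge2\rho^2S_1$. Therefore

$$\sum_nS_n\le2S_1(1+\nu-\rho^2),$$

and it remains to prove that $\rho^2>1+\nu$.

By (11) and (13), $-T_1\le2\chi_1\le\frac53|T_0|$. At $n=0$, (20) gives

$$|Y_0||T_0|<X_0|S_0|,\qquad |Y_0||S_0|\le(\rho+\tfrac53)|T_0|.$$

Hence $|Y_0|<X_0$ and $Y_0^2<X_0(\rho+\frac53)$. At $n=1$, (19) gives

$$X_1-c=\frac1{2\rho}-\frac{Y_2}{2Y_1}\in\Big[\frac1{2\rho}-\frac15,\ \frac1{2\rho}\Big]. \tag{21}$$

If $\rho\le\frac12$, then

$$Y_1^2<\tfrac{13}{24}(c+\tfrac12)<\tfrac45(c+\tfrac45)\le X_1(X_1-c).$$

This says $\det H_1>0$, contradicting (11) with $\bar M=0$.

If $\rho>\frac12$ and $\rho^2\le1+\nu$, then $\rho<1.3$, and (21) gives $0<X_1<c+1$. Subtracting the first equations of (19) at $n=0$ and $n=1$ gives

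$$(\rho^2-1)Y_0^2=X_0(X_0-1)+X_1(2-X_1)-X_2\ge(c^2-\tfrac14)-c^2+(c+\tfrac32)=c+\tfrac54.$$

The left side is at most $\nu(c+1.3)^2$, which is less than $c+\frac54$. This contradiction proves (b).

### 4.3 Statement (c): a gap implies a hyperbolic horseshoe

In this subsection, $p$ denotes a real sequence $(x_n,y_n)$, and norms are supremum norms. The *itinerary* of $p$ records the signs of $x_n-\theta$ and $y_n-\theta'$.

Choose $r$ so that every bounded sequence with $\|E(p)\|\le1$ has $\|p\|<r$, for all parameters on the path. There is $\delta\in(0,1]$ such that no bounded sequence with $\|E(p)\|\le\delta$ meets a threshold. Otherwise, shifting and taking a pointwise limit would produce an orbit that meets one.

For period $m$, the thresholds cut $(-r,r)^{2m}$ into $4^m$ boxes. By (F2) and homotopy invariance, $E$ has degree $\pm1$ on each box. So does $E-\ell$, for any affine map $\ell$ with $\|\ell\|\le\delta$ on the cube. By (F1), $E-\ell$ therefore has exactly one zero in each box.

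We claim that if $p$ and $p'$ are $m$-periodic, have the same itinerary, and satisfy $\|E(p)\|,\|E(p')\|\le\delta/2$, then

$$\|p-p'\|\le C\,\|E(p)-E(p')\|,\qquad C=4r/\delta. \tag{22}$$

Suppose not, and let $j$ be a scalar coordinate realizing $\|p-p'\|$. The affine map

$$\ell(\zeta)=E(p)+\frac{\zeta_j-p_j}{p_j'-p_j}\big(E(p')-E(p)\big)$$

has norm at most $\delta$ on the cube. But $E-\ell$ vanishes at both $p$ and $p'$, a contradiction. Note that $C$ does not depend on $m$.

*Surjectivity.* Every periodic itinerary is realized. Taking limits, every itinerary is realized.

*Injectivity.* Let $p$ and $p'$ be bounded orbits with the same itinerary, and let $\kappa>0$ be small. Call $(p_{n-1},p_n)$ the state at time $n$. Joining orbit segments at states that differ by $O(\kappa)$ gives a sequence with $\|E\|=O(\kappa)$. All implied constants below are independent of the periods.

By compactness, there are two positive times at which the states of $p$ are $\kappa$-close and the states of $p'$ are $\kappa$-close. Let $\omega_+$ be the common word between these times. Repeat each segment periodically and apply (22). This shows that both orbits pass within $O(\kappa)$ of the initial state $P_+$ of the periodic orbit with word $\omega_+$. Negative times similarly give a word $\omega_-$ and a state $P_-$.

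For $k$ large, consider the periodic orbit with word $\omega_+^k\omega_-^k$. It has $\kappa$-close states at the beginnings of two copies of $\omega_+$, and likewise for $\omega_-$. By (22), it contains a segment from within $O(\kappa)$ of $P_+$ to within $O(\kappa)$ of $P_-$.

Append this segment to the central segments of $p$ and of $p'$. We obtain two periodic sequences with the same itinerary and $\|E\|=O(\kappa)$. Then (22) gives $|p_0-p_0'|=O(\kappa)$. Since $\kappa$ and the origin of time are arbitrary, $p=p'$.

The itinerary map is thus a continuous bijection from a compact set. It is a conjugacy, and periodic orbits are dense.

*Hyperbolicity.* Differentiating (22) at a periodic orbit gives $\|\psi\|\le C\|DE(p)\psi\|$ for periodic $\psi$, with any multiple of the period. These finite matrices $DE(p)$ are symmetric, so the same bound holds in the Euclidean norm.

It therefore holds in $\ell^2$ for finitely supported $\psi$, first along periodic orbits and then, by density, along all bounded orbits. As $DE(p)$ is self-adjoint, its inverse has norm at most $C$. Now (F3) proves (c).

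### 4.4 Completion of the proof

**The double points.** Near a double point, (11) and (12) allow us to solve all equations except $F_0=0$ in terms of $(x_0,A,B)$. This leaves an analytic equation $g(x_0,A,B):=F_0=0$. At the double point, $g=g'=0\ne g''$, where primes denote derivatives in $x_0$.

Pairing the differentiated equations with $\psi$ gives

$$g_A=\sum_n\phi_n,\qquad g_B=\sum_n\chi_n>0.$$

So for fixed $A$, each double value of $B$ is isolated. It has the real type on one side and the non-real type on the other.

Large values of $B$ have non-real type. Indeed, a real principal orbit has $x_0^2+cy_0+2x_1=A$ with $y_0,x_1>0$. Hence

$$B=y_0^2+cx_0+2y_1\le A^2/c^2+c\sqrt A+c.$$

Suppose the real type lay just above a double value $B_1$. It would continue up to a second double value $B_2$. By (a), distinct real principal orbits with the same $A$ have distinct values of $x_0$. But both branches would take every value between $x_0(B_1)$ and $x_0(B_2)$, a contradiction.

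Thus $g''>0$ at every double point. Each $A$ has at most one double value of $B$, with the real type below it and the non-real type above it.

On the diagonal, (b) gives $g_A+g_B<0$. Every diagonal double point therefore has the real type on its upper side and the non-real type on its lower side. So there is at most one such point, and the real type fills a half-line of the diagonal. Above each point of this half-line there is exactly one double value. Hence the set of real type is connected.

**The real type gives a horseshoe.** At a point of real type, let $I(A,B)$ be the open interval between the two values of $x_0$. As $B$ increases, the two branches merge. So every $\theta\in I(A,B)$ is the value of $x_0$ on a real principal orbit for some larger $B$. By (a), no bounded real orbit at $(A,B')$ with $0<B'\le B$ has $x_n\in I(A,B)$.

The point $(B,B)$ also has real type. Exchanging $x$ and $y$ shows that bounded real orbits at $(A,B)$ have $y_n\notin I(B,B)$.

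Take $\theta$ and $\theta'$ to be the midpoints of $I(A,B)$ and $I(B,B)$. They are continuous in the parameters, and they are $O(1)$ for $A=B$ large. By (c), every point of real type is a hyperbolic horseshoe.

**The threshold.** The point $A=B=A_{\min}$ cannot have real type. If it did, $f^2$ would have sixteen simple real fixed points there. They would persist to smaller $A$, contradicting Lemma 2.2.

So the diagonal has a unique double point, which defines $a_*$. The double values above the diagonal define $\tau_c$. This function is analytic, by the implicit function theorem applied to $g=g'=0$. This proves (1).

**The double type.** Here all periodic points are real, by continuity from (1). The vector $\psi$ decays in both time directions, so it is tangent to both the stable and the unstable manifold of the fixed point. A uniformly hyperbolic set has no such vector. This proves (2).

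**The remaining parameters.** If $A<A_{\min}$, Lemma 2.2 gives a non-real periodic point. Otherwise the type is non-real.

In that case, replace the tail by the solution on $2\le n\le m-2$ with $p_{m-1}=p_1$. The contraction in Lemma 3.2 constructs it, with the bound $\frac32$ at both ends. By uniqueness it is symmetric, and its value at $n=2$ converges uniformly to $M(p_1)$ as $m\to\infty$.

An isolated zero of a holomorphic map persists under small perturbations. So for large $m$ there is a non-real $m$-periodic orbit.

In both cases, (F1) shows that some $f^m$ has fewer than $4^m$ real fixed points. This proves (3). ∎

## 5. Location of the threshold

**Theorem 5.1.** *For every $c>0$,*

$$c^2+6c+3\le a_*(c)<\Big(c+\frac{13}3\Big)^2-1.$$

*As $c\to\infty$,*

$$a_*(c)=c^2+k_*c+o(c),\qquad k_*=\min_{\rho>1}\frac{2\rho^4+2\rho^3-1}{\rho^3-\rho}\approx7.82.$$

*Remark.* In particular, $c/\sqrt{a_*(c)}\to1$. The doubly folded horseshoe thus persists throughout the range $c/\sqrt a<1$, in which the anti-integrable equations of [1] have four real solutions.

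*Proof.* **The bounds.** The lower bound holds because the double point lies in $\Omega$.

For the upper bound, let $a_0=a_1=a\ge(c+\frac{13}3)^2-1$. Then

$$U=(1+\sigma)b,\qquad L=\alpha-3c=2(\sqrt{1+a}+1-c)\ge\tfrac{32}3.$$

By Lemma 3.1, every bounded real orbit has $u_n-\sigma v_n\le(1-\sigma^2)U$. If $2x_n=\sigma c$ for some $n$, then (8) gives

$$L\le8(1+\sigma)^2/q<\tfrac{32}3,$$

a contradiction. By symmetry, $2y_n\ne\sigma c$ as well. Statement (c), with $\theta=\theta'=\sigma c/2$, shows that $f$ is a hyperbolic horseshoe. Hence $a>a_*$.

**The asymptotics.** Consider the double orbit at $a=a_*$. Section 4.2 showed that $\rho>1$. Put

$$\rho_1=X_1-c,\qquad \hat Y_i=Y_i/\sqrt c,\qquad k=(a_*-c^2)/c.$$

The bounds just proved, together with (19) and (21), show that $\rho$, $\rho_1$, $\hat Y_0$, $\hat Y_1$ and $k$ stay bounded as $c\to\infty$.

On bounded complex sets of the first four variables, Lemma 3.2 gives $X_2=-c+O(1)$ and $Y_2=O(1)$. So the rescaled equations (19) at $n=0,1$ converge, with their derivatives, to

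$$2\rho+2+\hat Y_0^2=k,\qquad 2\rho_1+\hat Y_1^2=k,\qquad \rho\hat Y_0+\hat Y_1=0,\qquad 2\rho_1\hat Y_1+\hat Y_0=0.$$

Every limit of the double orbits is a degenerate solution of this system. It has $\rho\ge1$, and $\rho_1=1/(2\rho)$ by (21). Hence

$$(\rho^2-1)\hat Y_0^2=2\rho+2-1/\rho,$$

so $\rho>1$ and $\hat Y_0\ne0$. Near such a solution, elimination reduces the system to

$$k=k(\rho):=\frac{2\rho^4+2\rho^3-1}{\rho^3-\rho}=2\rho+2+\frac1\rho+\frac{3}{2(\rho-1)}-\frac1{2(\rho+1)}.$$

Degeneracy means $k'(\rho)=0$. The function $k(\rho)$ is strictly convex on $(1,\infty)$, so the limit of $k$ is its minimum. ∎

## 6. Conclusion

For every positive coupling, the parameters at which the coupled Hénon map is a hyperbolic horseshoe on four symbols form a single region, bounded by two analytic arcs that meet on the diagonal. The same pair of homoclinic orbits controls each arc, from weak coupling to couplings of order $\sqrt a$. Their tangency is the first of the bifurcations, anticipated in [2], that unfold the doubly folded horseshoe.

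We have not described the later bifurcations leading to the singly folded horseshoe, nor treated the other maps of [2]. It would be interesting to know whether a similar forcing pair exists throughout Moser's family of quadratic symplectic maps. The argument of Section 4.3 uses little beyond Bézout's count, whereas the comparison in Section 4.1 depends on the form of the coupling.
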